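# Compressed Sensing over $\ell_p$-balls: Minimax Mean Square Error among All Estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

An object $x\in\mathbb R^N$ with $\|x\|_p^p\le N\xi^p$ is observed through $n<N$ Gaussian measurements, with or without noise. Donoho, Johnstone, Maleki and Montanari evaluated the worst-case asymptotic mean square error of the optimally tuned LASSO in this problem. We evaluate the minimax error over *all* estimators, for every $0<p<2$. The supremum is taken over the whole ball at each $N$, with no uniform integrability condition.

When $n/N\to\delta\in(0,1)$, the minimax error converges to the value of a scalar variational problem. This value is strictly below the LASSO value at every $\delta$ and every noise level.

When $n/N\to0$, we obtain a closed form, assuming only that the effective number of nonzero entries diverges. Without noise, and for the unit ball, it reads
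$$\Big(\frac p2\Big)^{2/p}\Big(\frac{2\log(N/n)}{n}\Big)^{2/p-1}(1+o(1)).$$
The LASSO constant $1$ is thus lowered to $(p/2)^{2/p}$, and no estimator lowers it further. Parallel results hold for weak-$\ell_p$ balls.

## 1 Introduction

We wish to estimate $x\in\mathbb R^N$ from $A$ and
$$y=Ax+z,\qquad z\sim\mathsf N(0,\sigma^2I_n),\quad\sigma\ge0,$$
where $A$ is $n\times N$, has iid $\mathsf N(0,1/n)$ entries, and is independent of $z$.

For $0<p\le1$ and $n/N\to\delta$, the main theorems of [DJMM11] give the worst-case per-coordinate error $M_p^*(\delta,\xi,\sigma)$ of the optimally tuned LASSO over uniformly integrable sequences with $\|x\|_p^p\le N\xi^p$. It is the positive solution $m$ of
$$\frac{m}{\sigma^2+m/\delta}=M_p\Big(\frac{\xi}{\sqrt{\sigma^2+m/\delta}}\Big).\tag{1.1}$$
Here $M_p(\xi)$ is the minimax risk of scalar soft thresholding in unit noise under $\mathbb E|X|^p\le\xi^p$. In particular,
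$$M_p^*(\delta,\xi,0)\sim\xi^2\big(2\log(1/\delta)/\delta\big)^{2/p-1},\qquad\delta\to0.\tag{1.2}$$

These formulas are exact for the LASSO, but they only bound from above the error that the data allow. This paper determines that error.

### 1.1 Problem Formulation; Preview of Main Results

Fix $0<p<2$ and put $a=2/p-1$.

**Definition 1.1.** The **minimax risk** and the **minimax MSE** are
$$\mathcal R(r,\sigma)=\inf_{\hat x}\sup_{\|x\|_p\le r}\mathbb E\|\hat x(y,A)-x\|^2,\qquad R_{n,N}(\xi,\sigma)=\frac1N\mathcal R(\xi N^{1/p},\sigma).$$
The expectation is over $A$ and $z$, and $\|\cdot\|$ is the Euclidean norm. Randomized estimators are allowed; by convexity this does not change the value.

Theorem 4.1 shows that $R_{n,N}(\xi,\sigma)$ has a limit $R_p(\delta,\xi,\sigma)$ when $n/N\to\delta$. It identifies the limit and shows that $R_p<M_p^*$.

Theorem 5.1 treats $\delta=n/N\to0$. With $L=\log\max\{1/\delta,(\sigma/\xi)^p\}$, it gives
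$$R_{n,N}(\xi,\sigma)\sim\delta\Big[\Big(\sigma^p+\frac p2\cdot\frac{\xi^p(2L)^{1-p/2}}{\delta}\Big)^{2/p}-\sigma^2\Big].\tag{1.3}$$
Section 6 extends both theorems to weak-$\ell_p$ balls, and Section 7 compares constants.

### 1.2 Interpretation

To leading order, the scalar minimax risk at noise variance $v$ is $\psi(v)=\xi^p(2Lv)^{1-p/2}$ [DJ94]. Substituting this formally in (1.1) gives the first equation below. The right side of (1.3) is exactly the solution of the second:
$$\text{LASSO:}\quad\frac{m}{\psi(\sigma^2+m/\delta)}=1,\qquad\qquad\text{minimax:}\quad\int_0^m\frac{du}{\psi(\sigma^2+u/\delta)}=1.$$

In [DJMM11], undersampling acts as extra noise of variance $m/\delta$. To defeat the LASSO, Nature need only make the scalar problem hard at that one noise level. To defeat every estimator, Nature must also pay for all the lower levels, down to $\sigma^2$.

### 1.3 Conventions

Write $|x|_{(i)}$ for the $i$th largest magnitude in $x$. If $\|x\|_p\le r$, then
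$$|x|_{(i)}\le ri^{-1/p},\qquad\text{hence}\qquad\|x\|\le c_pr,\quad c_p^2=\sum_{i\ge1}i^{-2/p}.\tag{1.4}$$
To *clip* an estimate is to project it on the Euclidean ball of radius $c_pr$. Clipping never increases the loss.

The risk $\mathcal R$ is nondecreasing in both arguments, and $\mathcal R(cr,c\sigma)=c^2\mathcal R(r,\sigma)$. Therefore
$$\mathcal R(cr,\sigma)\le c^2\mathcal R(r,\sigma),\qquad c\ge1.\tag{1.5}$$

We use the following standard bounds [LM00, DS01].

- $\mathbb P(\chi_j^2\ge j+2\sqrt{ju}+2u)\le e^{-u}$, and $\mathbb P(|\chi^2_j/j-1|>\varepsilon)\le2e^{-j\varepsilon^2/8}$ for $\varepsilon<1$.
- For $i\ge j$, the singular values of an $i\times j$ standard Gaussian matrix lie within $\sqrt j+t$ of $\sqrt i$ with probability at least $1-2e^{-t^2/2}$.

## 2 The Scalar Problem

Let $\mathcal F_p(\xi)$ be the weakly compact set of laws $\nu$ on $\mathbb R$ with $\int|x|^p\,d\nu\le\xi^p$. For independent $X\sim\nu$ and $Z\sim\mathsf N(0,1)$, let
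$$\mathsf{mmse}_\nu(\gamma)=\mathbb E\operatorname{Var}(X\mid\sqrt\gamma X+Z).$$
The continuity in the next lemma is known [WV12]; we include the short proof.

**Lemma 2.1.** *The function $\mathsf{mmse}_\nu(\gamma)$ is jointly continuous in $\gamma>0$ and $\nu$ (weak topology), and is less than $1/\gamma$. As $\gamma\to0$, $\gamma\,\mathsf{mmse}_\nu(\gamma)\to0$ uniformly on $\mathcal F_p(\xi)$.*

*Proof.* Let $\phi$ be the standard normal density and $f(y)=\mathbb E\phi(y-\sqrt\gamma X)$. The posterior mean of $Z$ is $-f'/f$, so
$$\gamma\,\mathsf{mmse}_\nu(\gamma)=1-\int f'^2/f<1.$$
By Cauchy–Schwarz, $f'^2/f\le w$, where $w(y)=\mathbb E[(y-\sqrt\gamma X)^2\phi(y-\sqrt\gamma X)]$ has integral $1$. If the law of $\sqrt\gamma X$ converges weakly, then $f,f',w$ converge pointwise. Generalized dominated convergence gives convergence of $\int f'^2/f$. For the last claim, $\sqrt\gamma X\to0$ in law along any sequence in $\mathcal F_p(\xi)$. ∎

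**Definition 2.2.** For $\alpha\in(0,1)$ and $\Delta\ge0$, set
$$\Phi(\gamma;\nu,\alpha,\Delta)=\int_1^\gamma\mathsf{mmse}_\nu(u)\,du+\Delta\gamma-\alpha\log\gamma.$$
A pair $(\gamma,\nu)\in(0,\infty)\times\mathcal F_p(\xi)$ is **stable** for $(\alpha,\Delta)$ if $\Phi(u)\ge\Phi(\gamma)$ for every $u\ge\gamma$. Define
$$\mathcal M(\alpha,\Delta)=\sup\{\alpha/\gamma-\Delta:\ (\gamma,\nu)\text{ stable}\},\qquad R_p(\delta,\xi,\sigma)=\mathcal M(\delta,\delta\sigma^2).$$

A stable pair has $\Phi'(\gamma)\ge0$, that is,
$$\alpha/\gamma-\Delta\le\mathsf{mmse}_\nu(\gamma).\tag{2.1}$$

**Lemma 2.3.** *The supremum $\mathcal M$ is positive, finite and attained. It is upper semicontinuous in $(\alpha,\Delta)$.*

*Proof.* For a nondegenerate Gaussian $\nu\in\mathcal F_p(\xi)$, the function $u\,\mathsf{mmse}_\nu(u)$ increases from $0$ to $1$. It crosses $\alpha-\Delta u$ once. The crossing point is stable and has positive value.

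Now let $(\alpha_j,\Delta_j)\to(\alpha,\Delta)$, and take stable pairs $(\gamma_j,\nu_j)$ whose values stay above a positive constant. Then $\gamma_j$ is bounded above. It is bounded away from zero by (2.1) and Lemma 2.1. A subsequence of the pairs therefore converges, and its limit is stable for $(\alpha,\Delta)$ because $\Phi$ is jointly continuous. This proves the remaining claims. ∎

## 3 The Asymptotic Bayes Risk

### 3.1 Objects with iid Entries

Let $\nu$ have compact support and second moment $\rho$, and let $\Delta>0$. Consider
$$Y=GX/\sqrt N+\sqrt\Delta\,Z,\qquad X\sim\nu^{\otimes N},\tag{3.1}$$
where $G$ has $\lfloor\alpha N\rfloor$ rows, and $G,Z$ have iid standard normal entries. Let $X^1,X^2,\dots$ be conditionally independent draws from the posterior. We use the following result in Section 4 only.

**Theorem 3.1** ([BKMMZ19], limit of the overlap, linear Gaussian channel). *Fix $\nu$ and $\Delta$. For almost every $\alpha$, the function $\Phi(\cdot;\nu,\alpha,\Delta)$ has a unique global minimizer $\gamma_\nu$, and*
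$$|\langle X,X^1\rangle|/N\to\rho-m_\nu\ \text{ in probability},\qquad m_\nu=\mathsf{mmse}_\nu(\gamma_\nu)=\alpha/\gamma_\nu-\Delta.$$

To translate from that paper, put $I(\gamma)=\int_0^\gamma\mathsf{mmse}_\nu$. The limit is given there as $\rho-m$, where $m\in[0,\rho]$ is the minimizer, unique for almost every $\alpha$, of
$$\sup_{u\ge0}\{I(u)-um\}+\alpha\log(\Delta+m).$$
Up to a constant, the last term equals $\min_\gamma\{\gamma(\Delta+m)-\alpha\log\gamma\}$. Since $I$ is concave, minimizing first over $m$ gives $\Phi(\gamma)$ plus a constant, at $m=\mathsf{mmse}_\nu(\gamma)$. For a point mass $\nu$ the theorem is trivial.

**Corollary 3.2.** *For such $\alpha$, the per-coordinate Bayes risk in (3.1) is at least $m_\nu-o(1)$. For each fixed $K$,*
$$\min_{\epsilon\in\{\pm1\}^K}\frac1N\Big\|X-\frac1K\sum_{l=1}^K\epsilon_lX^l\Big\|^2\le m_\nu+\frac\rho K+o_P(1).$$

*Proof.* The Bayes risk is $\rho-\mathbb E\langle X,X^1\rangle/N$, which gives the first claim. The vectors $X,X^1,\dots,X^K$ are exchangeable, so all their absolute overlaps tend to $q=\rho-m_\nu$. Taking $\epsilon_l=\operatorname{sign}\langle X,X^l\rangle$ bounds the left side by $\rho-2q+q+\rho/K+o_P(1)$. ∎

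### 3.2 Stability under Added Noise

Nature can produce a little noise by adding a faint Gaussian vector to the object, as in [PW11]. This lets us treat the noiseless and noisy cases together.

**Lemma 3.3.** *Fix $\kappa<1$. Suppose $n\le\kappa N'$, $N'\le N$, $0<\varepsilon<1/2$ and $N'\tau^p\le\varepsilon^{p+1}r^p$. Then, with $c,C>0$ depending only on $p,\kappa$,*
$$\mathcal R\big(r,\sqrt{\sigma^2+\tau^2}\big)^{1/2}\le(1+C\varepsilon)\mathcal R(r,\sigma)^{1/2}+C\tau\sqrt{N'}+Cre^{-cN'}.$$

*Proof.* Let $A'$ consist of the first $N'$ columns of $A$, and put $c_0=(1-\sqrt\kappa)/2$. Let $g$ have iid $\mathsf N(0,\tau^2/c_0^2)$ entries in those coordinates and zeros elsewhere. Outside an event of probability $Ce^{-cN'}$,
$$A'A'^T\succeq c_0^2I,\qquad\|g\|_p^p\le N'(2\tau/c_0)^p.$$
Since $|u+v|\le\max\{|u|/(1-\varepsilon),|v|/\varepsilon\}$, the second bound gives
$$\|x+g\|_p^p\le(1-\varepsilon)^{-p}\|x\|_p^p+\varepsilon^{-p}\|g\|_p^p\le\big((1+C\varepsilon)r\big)^p.\tag{3.2}$$

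Suppose we are given data with noise variance $\sigma^2+\tau^2$. If $A'A'^T\succeq c_0^2I$, add Gaussian noise with covariance $\tau^2(A'A'^T/c_0^2-I)$. Given $A$, the result has the law of $A(x+g)+z$, with $z$ of variance $\sigma^2$. Apply a nearly minimax estimator for radius $(1+C\varepsilon)r$ and noise $\sigma$, and clip. For other $A$, return $0$. The loss never exceeds $4c_p^2r^2$, so Minkowski's inequality and (1.5) give the claim. ∎

## 4 Minimax MSE over $\ell_p$ Balls, Proportional Sampling

### 4.1 Main Result

**Theorem 4.1.** *Fix $0<p<2$, $\xi>0$ and $\sigma\ge0$. If $n/N\to\delta\in(0,1)$, then*
$$\lim R_{n,N}(\xi,\sigma)=R_p(\delta,\xi,\sigma).$$

**Strict Improvement.** *For $0<p\le1$, the range of [DJMM11], we have $R_p(\delta,\xi,\sigma)<M_p^*(\delta,\xi,\sigma)$.*

### 4.2 Interpretation

Write $1/\gamma=\sigma^2+m/\delta$. The minimax MSE is the largest $m$ for which some $\nu\in\mathcal F_p(\xi)$ satisfies
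$$\int_\gamma^{\gamma'}\mathsf{mmse}_\nu(u)\,du\ \ge\ \delta\int_\gamma^{\gamma'}\Big(\frac1u-\sigma^2\Big)du\qquad\text{for all }\gamma'\ge\gamma.$$
Compared with (1.1), the posterior mean replaces soft thresholding, and a family of integral inequalities replaces one equation. Since $\mathsf{mmse}_\nu$ is concave in $\nu$, this is a convex feasibility problem for each $m$.

The main difficulty is the upper bound. Theorem 3.1 concerns typical draws from a known bounded prior, whereas we must handle every point of the ball. We build a list of candidates, one of which comes from an almost exact simulation of (3.1), and select among them with a few held-out measurements.

### 4.3 Proof of Theorem 4.1

Multiplying $y$ by $\sqrt{n/N}$ gives $Y=Gx/\sqrt N+\sqrt{\Delta_N}Z$, where $\Delta_N=n\sigma^2/N\to\Delta=\delta\sigma^2$.

**Lower bound.** By (1.5) and Lemma 3.3 with $N'=N$, it suffices to prove
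$$\liminf R_{n,N}(\xi',\sigma')\ge\mathcal M(\delta,\Delta)\qquad\text{for all }\xi'>\xi,\ \sigma'>\sigma.$$
Let $(\gamma,\nu)$ attain $\mathcal M(\delta,\Delta)$. Fix $\varepsilon>0$ and $\Delta<\Delta'<\delta\sigma'^2$. Stability gives
$$\Phi(u;\nu,\delta,\Delta')-\Phi(\gamma;\nu,\delta,\Delta')\ge(\Delta'-\Delta)\varepsilon,\qquad u\ge\gamma+\varepsilon.$$
Let $\nu'\in\mathcal F_p(\xi)$ be the law of $X\mathbf 1\{|X|\le M\}$. By Lemma 2.1, the difference remains positive on $[\gamma+\varepsilon,1/\Delta']$ when $(\nu,\delta)$ is replaced by $(\nu',\alpha)$, provided $M$ is large and $\alpha\in(\delta,1)$ is close to $\delta$.

Choose such an $\alpha$ for which Theorem 3.1 applies to $(\nu',\Delta')$. Since $\gamma_{\nu'}\le\alpha/\Delta'$, we must have $\gamma_{\nu'}<\gamma+\varepsilon$. By Corollary 3.2, the Bayes risk is at least $\delta/(\gamma+\varepsilon)-\Delta'-o(1)$. Our experiment with noise $\sigma'$ has fewer rows and more noise, so its Bayes risk is no smaller.

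With probability tending to one, a draw from $\nu'^{\otimes N}$ lies in the ball of radius $\xi'N^{1/p}$. Projecting estimates on $[-M,M]^N$ shows that the Bayes risk is at most $R_{n,N}(\xi',\sigma')+o(1)$. Let $\varepsilon\downarrow0$ and $\Delta'\downarrow\Delta$.

**Upper bound.** For each integer $M>\xi$ and rational $\omega>0$, fix a finite $\omega$-net $\mathcal N_{M,\omega}$, in the Wasserstein distance $W_2$, of the laws in $\mathcal F_p(\xi)$ supported on $[-M,M]$.

Fix $\Delta'>\Delta$. Choose $\alpha<\delta$ such that Theorem 3.1 applies, with noise $\Delta'$, to all of these countably many laws. Almost every $\alpha$ qualifies. A global minimizer of $\Phi$ is stable, so each of these laws has
$$m_\nu\le m':=\mathcal M(\alpha,\Delta').$$
Let $(Y',G')$ be the first $\lfloor\alpha N\rfloor$ measurements, and hold out the remaining $n_2\sim(\delta-\alpha)N$. By randomly permuting the columns, we may assume that $x$ is a uniform permutation of a fixed vector, independent of $G$ and $Z$.

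*Step 1: Large entries.* Let $\mathcal E$ be the set of integer vectors in the ball whose nonzero entries have magnitude at least $M$. Such a vector has at most $j=\lfloor N(\xi/M)^p\rfloor$ nonzero entries. By (1.4), the product of their magnitudes is at most $P_0=(eN\xi^p/j)^{j/p}$.

Since $\sum_{l\in\mathbb Z\setminus\{0\}}l^{-2}<4$, each support carries at most $4^jP_0^2$ such vectors. There are at most $(eN/j)^j$ supports. Hence
$$\limsup N^{-1}\log|\mathcal E|=O(M^{-p}\log M),\qquad M\to\infty.\tag{4.1}$$

Define $b\in\mathcal E$ by rounding toward zero the entries of $x$ that exceed $M$ in magnitude, and setting the others to zero. Then $x^\circ=x-b$ satisfies $|x_i^\circ|\le\min\{M,|x_i|\}$. Its empirical law is within $\omega$ of some $\nu\in\mathcal N_{M,\omega}$.

*Step 2: The list.* Put
$$\tau^2=\Delta'-\Delta_N,\qquad\vartheta=8\omega^2/(\Delta'-\Delta),\qquad J=\lceil e^{2\vartheta N}\rceil.$$
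Draw $W_1,\dots,W_J$ independently from $\mathsf N(0,\tau^2I)$. For each $\tilde b\in\mathcal E$, $\tilde\nu\in\mathcal N_{M,\omega}$ and $i\le J$, treat
$$Y'-G'\tilde b/\sqrt N+W_i$$
as data from (3.1) with prior $\tilde\nu$ and noise $\Delta'$. Draw $K$ posterior samples, and put the $2^K$ vectors $\tilde b+K^{-1}\sum_l\pm X^l$ in a list $\mathcal L$. Also put all of $\mathcal E$ in $\mathcal L$.

Let $\ell_*=\min_{v\in\mathcal L}\|v-x\|^2/N$. Since $b\in\mathcal L$, we always have $\ell_*\le M^2$.

*Step 3: One candidate is good.* For the analysis only, couple $x^\circ$ with $X\sim\nu^{\otimes N}$ by arranging the two vectors in the same order, with ties broken at random. Put $\mu=G'(X-x^\circ)/\sqrt N$. With probability tending to one,
$$\|X-x^\circ\|^2\le4\omega^2N,\qquad\|\mu\|^2/\tau^2\le\vartheta N.$$

Condition on $(x,X,G',Y')$ in this event. Let $\Lambda$ be the density of $\mathsf N(\mu,\tau^2I)$ with respect to $\mathsf N(0,\tau^2I)$. Under the first law, $\log\Lambda$ has mean at most $\vartheta N/2$ and variance at most $\vartheta N$. Thus $\Lambda\le e^{\vartheta N}$ with probability at least $1-4/(\vartheta N)$.

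Accept each $W_i$ with probability $e^{-\vartheta N}\Lambda(W_i)\mathbf 1\{\Lambda(W_i)\le e^{\vartheta N}\}$. Some index is accepted with probability $1-o(1)$. The first accepted vector $W_I$ has law $\mathsf N(\mu,\tau^2I)$ conditioned on $\{\Lambda\le e^{\vartheta N}\}$. Consequently
$$\big(X,\ G',\ Y'-G'b/\sqrt N+W_I\big)$$
is within $o(1)$ in total variation of model (3.1) with noise $\Delta'$. Corollary 3.2 and the bound $\ell_*\le M^2$ give
$$\mathbb E\ell_*\le\big(\sqrt{m'+M^2/K}+2\omega\big)^2+o(1).\tag{4.2}$$
This is uniform in $x$, because the net is finite.

*Step 4: Selection.* Fix $\varepsilon\in(0,1)$. By (4.1), we may take $M$ large, then $\omega\le\varepsilon$ small and $K\ge M^2/\varepsilon$, so that $|\mathcal L|\le e^{n_2\varepsilon^2/16}$ for large $N$. Let $\hat x\in\mathcal L$ minimize the held-out residual sum of squares.

For a given $v$, that sum is distributed as $(\Delta_N+\|v-x\|^2/N)\chi^2_{n_2}$. By a union bound, with probability at least $1-2e^{-n_2\varepsilon^2/16}$,
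$$\Delta_N+\frac{\|\hat x-x\|^2}N\le\frac{1+\varepsilon}{1-\varepsilon}(\Delta_N+\ell_*).$$
After clipping, the loss is polynomial in $N$, so the exceptional event contributes $o(1)$. Use (4.2) and let $\varepsilon\downarrow0$ to obtain $\limsup R_{n,N}\le\mathcal M(\alpha,\Delta')$. Finally let $(\alpha,\Delta')\to(\delta,\Delta)$ and apply Lemma 2.3.

**Strict improvement.** Let $(\gamma,\nu)$ attain $m=R_p$, so that $1/\gamma=\sigma^2+m/\delta$. The worst-case risk of soft thresholding is lower semicontinuous in the threshold $t$. It tends to infinity with $t$, as one sees by placing mass of order $t^{-p}$ at $t$. So $M_p(\xi\sqrt\gamma)$ is attained at a finite threshold.

This rule is not a posterior mean. For $t=0$ its risk is $1$, and for $t>0$ it differs from the smooth function $y+f'(y)/f(y)$. By (2.1),
$$\frac m{\sigma^2+m/\delta}\le\gamma\,\mathsf{mmse}_\nu(\gamma)<M_p\Big(\frac\xi{\sqrt{\sigma^2+m/\delta}}\Big).$$
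The left side is nondecreasing in $m$, the right side is nonincreasing, and they agree at $M_p^*$. Hence $m<M_p^*$. ∎

## 5 Minimax MSE over $\ell_p$ Balls, Extreme Undersampling

### 5.1 Main Result

Now let $\delta=n/N\to0$, and allow $\xi>0$ and $\sigma\ge0$ to depend on $N$. Define
$$L=\log\max\Big\{\frac1\delta,\Big(\frac\sigma\xi\Big)^p\Big\},\qquad k=\min\Big\{\frac n{2L},\ \frac{N(\xi/\sigma)^p}{(2L)^{p/2}}\Big\}.$$
The number $k$ is the effective sparsity. For $\sigma=0$ it equals $n/(2\log(N/n))$.

To define the estimator, put
$$L_0=\log(N/n),\quad\eta=1/\log L_0,\quad d=\lfloor n/\sqrt{L_0}\rfloor,\quad H(j)=j\log(eN/j),\quad H(0)=0.$$
Let $\Pi_S$ project on the span of the columns indexed by $S$, and let $\mathrm{RSS}(S)=\|y-\Pi_Sy\|^2$. Choose
$$\hat S\in\arg\min_{|S|\le d}\Big\{\frac n2\log\mathrm{RSS}(S)+(1+\eta)H(|S|)\Big\},\tag{5.1}$$
with $\log0=-\infty$. Let $\hat x$ be the least squares fit on $\hat S$. It uses none of $p,\xi,\sigma$.

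**Theorem 5.1.** *Fix $0<p<2$. If $\delta\to0$ and $k\to\infty$, then*
$$R_{n,N}(\xi,\sigma)=\delta\Big[\Big(\sigma^p+\frac p2\cdot\frac{\xi^p(2L)^{1-p/2}}\delta\Big)^{2/p}-\sigma^2\Big](1+o(1)).$$

**Minimax Estimator.** *For every $\varepsilon>0$,*
$$\sup_{\|x\|_p^p\le N\xi^p}\mathbb P\big\{\|\hat x-x\|^2/N>(1+\varepsilon)R_{n,N}\big\}=O(e^{-k}),$$
*and the clipped version of $\hat x$ has maximum MSE $(1+o(1))R_{n,N}$.*

### 5.2 Interpretation

The hardest objects for the LASSO have nonzero entries of equal size. Without noise, exhaustive search recovers a sufficiently sparse object of this kind exactly. The objects in our lower bound instead have geometrically decaying entries, $|x|_{(i)}\propto e^{-iL/n}$ to leading order. At this rate, the smaller entries produce just enough interference to hide the larger ones.

**Corollary 5.2.** *For $0<p\le1$, $\ R_p(\delta,\xi,0)/M_p^*(\delta,\xi,0)\to(p/2)^{2/p}$ as $\delta\to0$.*

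*Proof.* Given $\delta_j\to0$, use Theorem 4.1 to choose $(n_j,N_j)$ with $n_j/N_j\sim\delta_j$, $k\to\infty$ and $R_{n_j,N_j}\sim R_p(\delta_j,\xi,0)$. Compare Theorem 5.1 with (1.2). ∎

### 5.3 Normalization and an Extremal Problem

Put $r=\xi N^{1/p}$, $s^2=n\sigma^2$ and $\beta=2L/n$. The problem and the estimator are scale equivariant, so we may assume $r^2=\beta^{-a}$. The theorem then asserts that
$$\mathcal R(r,\sigma)\sim m(s):=(s^p+p/2)^{2/p}-s^2.$$
Set $\theta=\min\{1,s^{-p}\}$ and $V=\max\{1,s^2\}$. Direct substitution gives
$$k=\theta/\beta,\qquad\theta n=2kL,\qquad\theta V=\theta^{-a}=r^2k^{-a},\qquad\log(N/k)\sim L.\tag{5.2}$$
The last relation holds because $Ne^{-L}=\min\{n,(r/\sigma)^p\}$ lies between $k$ and $2Lk$.

A *profile* is a nonincreasing function $q\ge0$ on $(0,\infty)$ with $\int q^{p/2}\le1$. Its *tail* is $P(t)=\int_t^\infty q$. Every profile has $q(t)\le t^{-2/p}$, and so $P(t)\le t^{-a}/a$. A vector in the ball, padded with zeros, defines the profile
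$$q(t)=|x|^2_{(\lceil t/\beta\rceil)}/\beta.\tag{5.3}$$

**Lemma 5.3.**

(a) *The function $m(s)$ is nondecreasing, continuous at $0$, and satisfies $m(s)\asymp\theta V$.*

(b) *For $s>0$, every profile has a point $t\in[0,m(s)/s^2]$ at which $e^t(s^2+P(t))\le s^2+m(s)$.*

(c) *For $s>0$, some profile $q_*$ satisfies $s^2+P_*(t)\ge(s^2+m(s))e^{-t}$ for all $t$, with equality on an interval $[0,t_0]$, where $t_0\ge c\theta$.*

*The constants depend only on $p$.*

*Proof.* Part (a) follows from $m(s)=\int_0^1(s^p+pu/2)^a\,du$.

For $v\ge s^2$, let $q_v(t)=ve^{-t}\mathbf 1\{t\le\log(v/s^2)\}$. Its tail is $(ve^{-t}-s^2)_+$, and
$$\int q_v^{p/2}=\frac2p(v^{p/2}-s^p).$$
Taking $v=s^2+m(s)$ proves (c).

For (b), let $v=\min_te^t(s^2+P(t))$. Then $P$ dominates the tail of $q_v$. For nonincreasing $q$ and $\lambda>0$,
$$\int\min\{q,\lambda\}=\min_{t\ge0}\{\lambda t+P(t)\},$$
so $\int\min\{q,\lambda\}\ge\int\min\{q_v,\lambda\}$. Now $u^{p/2}$ is a constant multiple of $\int_0^\infty\min\{u,\lambda\}\lambda^{p/2-2}\,d\lambda$. Hence $1\ge\int q^{p/2}\ge\int q_v^{p/2}$, which means $v\le s^2+m(s)$. The minimizing $t$ satisfies $e^ts^2\le v$, so $t\le m(s)/s^2$. ∎

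### 5.4 Proof of Theorem 5.1: Upper Bound

Fix $x$ in the ball. All $o(\cdot)$ terms below are bounded deterministically and uniformly in $x$. If $\sigma=0$ and $x$ has at most $d$ nonzero entries, then $\hat x=x$ almost surely. We exclude this case, so all residuals in (5.1) are almost surely positive.

Let $x_S$ be $x$ with its entries outside $S$ set to zero, and write
$$E(S)=\|x-x_S\|^2,\qquad v(S)=s^2+E(S),\qquad w_S=y-Ax_S.$$
Then $w_S\sim\mathsf N(0,v(S)I/n)$ is independent of $A_S$.

Let $T$ index the $K$ largest entries of $x$, where
$$K=\min\big\{\lfloor n/L_0^{1/4}\rfloor,\ \lceil(r/\sigma)^p\rceil\big\}.$$
The definitions give $K/k\to\infty$ and $K/(\theta n)=O(L_0^{-1/4}+L_0^{p/2-1})$. With (1.4) and (5.2), this yields
$$K/\eta=o(\theta n),\qquad E(T)\le r^2K^{-a}/a=o(\theta V).\tag{5.4}$$
Moreover,
$$x_i^2\le2L_0^{1/4}\,v(U)/n\qquad\text{for }i\notin T,\ |U|\le d.\tag{5.5}$$
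Indeed, if $K$ equals the first term in its definition, then $v(U)\ge(K-d)x_i^2$. Otherwise $x_i^2\le\sigma^2\le v(U)/n$.

*Step 1: The gain from columns outside $T$.* For $|S|\le d$, write $U=S\cap T$, $W=S\setminus T$, $j=|W|$, and
$$D(S)=\frac n2\log\frac{\mathrm{RSS}(U)}{\mathrm{RSS}(S)}.$$
We claim that, with probability at least $1-e^{-K}$,
$$D(S)\le(1+\eta/2)H(j)+4K\qquad\text{for all }|S|\le d.\tag{5.6}$$

Fix $S$ with $j\ge1$, and put $\kappa=8/\eta$. The variable $D(S)$ is a function of $(A_U,A_W,w_U)$. Let $\mathbb Q$ be the law under which these three are independent, with their original marginals.

Under $\mathbb Q$, the ratio $\mathrm{RSS}(S)/\mathrm{RSS}(U)$ is a product of $j$ independent $\mathrm{Beta}(l/2,1/2)$ variables, with $n-d\le l\le n$. For $\lambda=n(1-1/\kappa)$, each factor has moment of order $-\lambda/2$ equal to
$$\frac{\Gamma(\frac{l-\lambda}2)\,\Gamma(\frac{l+1}2)}{\Gamma(\frac{l-\lambda+1}2)\,\Gamma(\frac l2)}\le\sqrt{\frac l{l-\lambda-1}}\le\frac4{\sqrt\eta}.$$
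Here we used $\sqrt{u-1/2}\le\Gamma(u+1/2)/\Gamma(u)\le\sqrt u$ and $d+1=o(\eta n)$. Thus
$$\mathbb E_{\mathbb Q}\,e^{(1-1/\kappa)D(S)}\le(16/\eta)^{j/2}.$$

The true law differs from $\mathbb Q$ only in that $w_U$ and $Ax_W$ have correlation $\rho=\|x_W\|/\sqrt{v(U)}$ in each row. By (5.5), $n\rho^2\le2jL_0^{1/4}$, and so $\kappa\rho\to0$. A bivariate Gaussian integral shows that the likelihood ratio $\Lambda=d\mathbb P/d\mathbb Q$ satisfies
$$\mathbb E_{\mathbb Q}\Lambda^\kappa=\big[(1-\rho^2)^{\kappa-1}(1-(\kappa-1)^2\rho^2)\big]^{-n/2}\le e^{n\kappa^2\rho^2}.$$
By Hölder's inequality and $H(j)\ge jL_0$,
$$\mathbb E\,e^{(1-1/\kappa)^2D(S)}\le e^{n\kappa\rho^2}(16/\eta)^{j/2}=e^{o(\eta)H(j)}.$$

Since $(1-\eta/8)^2(1+\eta/2)\ge1+\eta/8$, Markov's inequality shows that (5.6) fails for this $S$ with probability at most $e^{-H(j)-j-3K}$, for large $N$. There are at most $2^Ke^{H(j)}$ sets with a given $j$. Summing proves the claim.

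*Step 2: Few such columns are selected.* Assume (5.6), and let $\hat U,\hat W,\hat\jmath$ correspond to $\hat S$. The binary entropy bound gives $H(u+j)\ge H(u)+H(j)-(u+j)$. Comparing $\hat S$ with $\hat U$ in (5.1), we obtain
$$(1+\eta)\big(H(\hat\jmath)-K-\hat\jmath\big)\le D(\hat S)\le(1+\eta/2)H(\hat\jmath)+4K.$$
As $2\hat\jmath\le\eta H(\hat\jmath)/4$ for large $N$, it follows that
$$H(\hat\jmath)\le24K/\eta,\qquad D(\hat S)=o(\theta n).\tag{5.7}$$

*Step 3: Residuals inside $T$.* By (5.4) and the bounds of Section 1.3, the following hold together with probability $1-O(e^{-K})$.

1. The singular values of $A_{T\cup W}$ are $1+o(1)$ for every $W$ with $H(|W|)\le24K/\eta$. There are at most $e^{24K/\eta}=e^{o(n)}$ such sets, each of size $o(n)$.
2. $\|\Pi_Uw_U\|^2\le8Kv(U)/n$ for all $U\subseteq T$.
3. $\mathrm{RSS}(T)=\zeta v(T)$, with $\zeta=1+o(1)$.

For $U\subseteq T$,
$$\mathrm{RSS}(U)=\mathrm{RSS}(T)+\|Ax_{T\setminus U}+\Pi_Tw_T-\Pi_Uw_U\|^2.$$
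Hence, uniformly in $U\subseteq T$,
$$\mathrm{RSS}(U)=\zeta s^2+(1+o(1))E(U)+o(\theta V).\tag{5.8}$$

*Step 4: The error.* Fix $\varepsilon\in(0,1)$ and put $s'=\max\{s,\varepsilon\}$. Apply Lemma 5.3(b) at $s'$ to the profile (5.3). It gives $t=O_\varepsilon(\theta)$ with
$$(e^t-1)s^2+e^tP(t)\le m(s').$$
Let $T_i$ index the $i=\lceil t/\beta\rceil$ largest entries. Then $i=O(k)\le\min\{d,K\}$ and $E(T_i)\le P(t)$. From $H(i)\le i\log(eN/k)+k$ and (5.2),
$$2(1+\eta)H(i)/n\le t+o(\theta).$$

Comparing $\hat S$ with $T_i$ in (5.1) and using (5.7) gives $\mathrm{RSS}(\hat U)\le e^{t+o(\theta)}\mathrm{RSS}(T_i)$. Insert (5.8) on both sides and subtract $\zeta s^2$. Since $e^t-1=O(\theta)$,
$$E(\hat U)\le(e^t-1)s^2+e^tP(t)+o(\theta V)\le m(s')+o(\theta V).$$

In particular, $v(\hat U)$ and $\mathrm{RSS}(\hat U)$ are $O(V)$. Next,
$$A(\hat x-x_{\hat U})=(\Pi_{\hat S}-\Pi_{\hat U})y+\Pi_{\hat U}w_{\hat U}.$$
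The first term has squared norm $\mathrm{RSS}(\hat U)-\mathrm{RSS}(\hat S)\le2D(\hat S)\mathrm{RSS}(\hat U)/n=o(\theta V)$. The second has squared norm $o(\theta V)$ by item 2. Item 1 then gives $\|\hat x-x_{\hat U}\|^2=o(\theta V)$. Therefore, with probability $1-O(e^{-k})$,
$$\|\hat x-x\|^2\le m(s')+o(\theta V)\le\Big(\frac{m(\varepsilon)}{m(0)}+o(1)\Big)m(s).$$
After clipping, the exceptional event contributes $O(r^2e^{-k})=O(k^ae^{-k})\theta V$ to the risk. Let $\varepsilon\downarrow0$. ∎

### 5.5 Proof of Theorem 5.1: Lower Bound

We start with a finite-sample bound. Take $K$ disjoint blocks of $B$ coordinates each, and numbers $u_1\ge\dots\ge u_K\ge0$. Let $X$ have the entry $u_i$ at an independent uniform position in block $i$, and zeros elsewhere. Put $v_j=s^2+\sum_{i>j}u_i^2$.

**Lemma 5.4.** *Suppose $s>0$, $n'>n$, $K\le n'$, and $v_j\ge v_0B^{-2j/n'}$ for all $j\le K$. Then the Bayes risk $\mathcal B$ for estimating $X$ from $n$ measurements satisfies*
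$$s^2+\mathcal B\ge v_0\exp\Big\{-\frac{2K+4\sqrt{n'K\|u\|^2/v_0}}{n'-n}\Big\}.$$

*Proof.* Rescale the data to $Y=GX+sZ$, with $G$ and $Z$ standard Gaussian, and extend them to $n'$ rows. We bound the conditional differential entropy $\mathsf h(Y\mid G)$ from both sides.

Each $Y_i$ has variance $v_0$. For $i>n$, predicting $Y_i$ with the posterior mean of $X$ from the first $n$ rows leaves mean square error $s^2+\mathcal B$. Hence
$$\mathsf h(Y\mid G)\le\frac n2\log(2\pi ev_0)+\frac{n'-n}2\log\big(2\pi e(s^2+\mathcal B)\big).\tag{5.9}$$

Let $\phi_v$ be the $\mathsf N(0,vI_{n'})$ density. The conditional density of $Y$ is
$$f(Y\mid G)=B^{-K}\sum_{X'}\phi_{s^2}(Y-GX'),$$
where the sum runs over all choices of positions. For a set $S$ of blocks, put $v(S)=s^2+\sum_{i\notin S}u_i^2$ and $g_S=(Y-GX_S)/\sqrt{v(S)}$.

Condition on the true positions, their columns, and $Z$. If $X'$ has the true position in exactly the blocks $S$, its other columns are independent of these variables. Its summand therefore has conditional mean $\phi_{v(S)}(Y-GX_S)$. There are at most $B^{K-|S|}$ such choices. By hypothesis, $B^{-|S|}v(S)^{-n'/2}\le v_0^{-n'/2}$. Jensen's inequality gives
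$$-\mathsf h(Y\mid G)\le-\frac{n'}2\log(2\pi ev_0)+K\log2+\mathbb E\max_S\frac{\|g_\emptyset\|^2-\|g_S\|^2}2.\tag{5.10}$$

The vectors $g_\emptyset$ and $g_S$ are standard normal, with coordinatewise correlation $\sqrt{v(S)/v_0}$. Each variable in the maximum thus has the law of $\sqrt{1-v(S)/v_0}\,\langle g,g'\rangle$, with $g,g'$ independent standard normal vectors. Also $1-v(S)/v_0\le\|u\|^2/v_0$, and
$$\mathbb Ee^{\lambda\langle g,g'\rangle}=(1-\lambda^2)^{-n'/2}\le e^{n'\lambda^2}\qquad\text{for }\lambda^2\le\log2.$$
The exponential moment bound for a maximum of $2^K$ variables, with $\lambda^2=K\log2/n'$, shows that the last term of (5.10) is at most $2\sqrt{n'K\|u\|^2/v_0}$. Combining (5.9) and (5.10) proves the lemma. ∎

*Step 1: A noise floor.* Apply Lemma 3.3 with $N'=2n$ and $n\tau^2=L^{-a}/\log L$. Here
$$N'\tau^p/r^p=O\big((\log L)^{-p/2}\big),\qquad\tau^2N'\to0,\qquad re^{-cN'}\to0.$$
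Also $m$ is nondecreasing and bounded below. It therefore suffices to prove the lower bound with $s^2$ replaced by $s^2+n\tau^2$, keeping $L,\beta,k$ as they are. This changes $\theta$ and $V$ by factors $1+o(1)$. So we may assume
$$s^2\ge VL^{-a}/\log L.\tag{5.11}$$

*Step 2: The prior.* Fix $\varepsilon>0$, and set
$$h=\frac\beta{(1+\varepsilon)^3},\qquad K=\Big\lceil\frac{kL}{\log L}\Big\rceil,\qquad B=\lfloor N/K\rfloor,\qquad n'=\lceil(1+\varepsilon)n\rceil.$$
Then $h=o(\theta)$, $K=o(\theta n)$ and $\log B\sim L$. With $q_*$ from Lemma 5.3(c), define
$$u_i^2=\int_{ih}^{(i+1)h}q_*,\qquad1\le i\le K.$$
Since $u_i^2\le hq_*(ih)$, the prior is supported in the ball of radius $h^{-a/2}=(1+\varepsilon)^{3a/2}r$.

The discarded tail $b=P_*((K+1)h)$ satisfies
$$b=O\big(\theta V(\log L/L)^a\big).$$
Put $f_j=s^2+P_*((j+1)h)$, so that $v_j=f_j-b$. Since $h\le t_0$, we have $f_0=(s^2+m(s))e^{-h}\asymp V$ and $f_j\ge f_0e^{-jh}$. In particular, $\|u\|^2=m(s)-o(\theta V)$.

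*Step 3: The hypothesis of Lemma 5.4.* We claim that
$$v_j\ge v_0(f_j/f_0)^{1+\varepsilon}.$$
If $f_j\ge(1+1/\varepsilon)b$, this holds because $(f-b)/f^{1+\varepsilon}$ is nonincreasing on that range. Otherwise the right side is $O\big(V(\log L/L)^{a(1+\varepsilon)}\big)$. By (5.11), this is eventually less than $s^2\le v_j$.

Thus $v_j\ge v_0e^{-(1+\varepsilon)jh}\ge v_0B^{-2j/n'}$ for large $N$, since $2\log B/n'\sim\beta/(1+\varepsilon)$.

Finally, $K=o(\theta n)$ and $\|u\|^2/v_0=O(\theta)$, so the exponent in Lemma 5.4 is $o(\theta)$. Hence
$$\mathcal B\ge\|u\|^2-o(\theta V)=(1-o(1))m(s).$$
By (1.5), $\mathcal R(r,\sigma)\ge(1+\varepsilon)^{-3a}\mathcal B$. Letting $\varepsilon\downarrow0$ completes the proof of Theorem 5.1. ∎

## 6 Weak $p$-th Moment Constraints

The weak-$\ell_p$ ball of radius $r$ consists of the vectors with $|x|_{(i)}\le ri^{-1/p}$ for all $i$. For $r=\xi N^{1/p}$, these are the vectors whose empirical law lies in
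$$\mathcal F_p^w(\xi)=\{\nu:\ \nu(|X|>t)\le(\xi/t)^p\text{ for all }t>0\}.$$
Define $R^w_{n,N}$ and $R_p^w$ using these classes in Definitions 1.1 and 2.2.

**Theorem 6.1 (Proportional Sampling, Weak $p$-th Moment).** *Under the assumptions of Theorem 4.1, $R^w_{n,N}(\xi,\sigma)\to R_p^w(\delta,\xi,\sigma)$. For $p\le1$, this limit is strictly less than the weak-$\ell_p$ LASSO value of [DJMM11].*

*Proof.* The class $\mathcal F_p^w(\xi)$ is weakly compact, contains $\mathcal F_p(\xi)$, and is preserved when $|X|$ is decreased. Inequality (3.2) holds for the weak quasi-norm, by counting the entries above each level. An iid sample from a compactly supported $\nu\in\mathcal F_p^w(\xi)$ lies in the weak ball with parameter $\xi'>\xi$ with probability tending to one, by Glivenko–Cantelli. The count (4.1) used only (1.4).

Sections 2–4 use no other properties of the constraint. The weak LASSO value solves (1.1) with the soft thresholding risk taken over $\mathcal F_p^w$, so the strict inequality follows in the same way. ∎

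**Theorem 6.2 (Extreme Undersampling, Weak $p$-th Moment).** *Under the assumptions of Theorem 5.1,*
$$R^w_{n,N}(\xi,\sigma)\sim\min_{t>0}\Big\{(e^t-1)\delta\sigma^2+\frac{e^t}{at^a}\,\xi^2\Big(\frac{2L}\delta\Big)^a\Big\}.$$
*The estimator (5.1) attains this value in the two senses of Theorem 5.1.*

*Proof.* Profiles are now the nonincreasing functions with $0\le q(t)\le t^{-a-1}$, and
$$m(s)=\min_{t>0}\{(e^t-1)s^2+e^tt^{-a}/a\}.$$
Formula (5.3) still defines a profile. The vector $u$ of Section 5.5 lies in the weak ball of radius $h^{-a/2}$. So only Lemma 5.3 needs a new proof.

For (a), $m$ is nondecreasing and upper semicontinuous, hence continuous at $0$. Taking $t=\theta$ gives $m(s)=O(\theta V)$. The bounds $m(s)\ge m(0)$ and $m(s)\ge\min_t\{ts^2+t^{-a}/a\}$ give the reverse estimate.

Let $t_0$ be a minimizer and put $v=s^2+m(s)$. Part (b) holds at $t=t_0$, because $P(t)\le t^{-a}/a$.

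For (c), stationarity gives
$$ve^{-t_0}=s^2+t_0^{-a}/a=t_0^{-a-1},$$
so $t_0\le a$. Set $q_*(t)=ve^{-t}$ for $t\le t_0$, and $q_*(t)=t^{-a-1}$ for $t>t_0$. This is a profile because $t^{a+1}e^{-t}$ increases on $(0,a+1)$. We have $s^2+P_*(t)=ve^{-t}$ on $[0,t_0]$, and the inequality for $t>t_0$ follows from minimality. Finally, $t_0^{-a}/a\le m(s)=O(\theta^{-a})$ gives $t_0\ge c\theta$. ∎

## 7 Traditionally-scaled Constraints

Setting $\sigma=0$ and $\xi=N^{-1/p}$ in Theorems 5.1 and 6.2 gives the following.

**Corollary 7.1.** *Suppose $y=Ax$, $n/N\to0$ and $n/\log(N/n)\to\infty$. Then*
$$\inf_{\hat x}\sup_x\mathbb E\|\hat x-x\|^2\sim C\,\Big(\frac{2\log(N/n)}n\Big)^{2/p-1},$$
*where $C=(p/2)^{2/p}$ for the unit $\ell_p$ ball and $C=e^aa^{-a-1}$ for the unit weak-$\ell_p$ ball.*

The LASSO constants in [DJMM11] are $1$ and $(1-p/2)^{-2/p}$, obtained for $n/N\to0$ sufficiently slowly. Corollary 7.1 covers, for example, $N=n^2$ and $N\approx e^{\sqrt n}$.

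| $p$ | $\ell_p$, LASSO | $\ell_p$, minimax | weak, LASSO | weak, minimax |
|---|---|---|---|---|
| $1$ | $1$ | $1/4$ | $4$ | $e$ |
| $2/3$ | $1$ | $1/27$ | $27/8$ | $e^2/8$ |
| $1/2$ | $1$ | $1/256$ | $256/81$ | $e^3/81$ |

## 8 Discussion

### 8.1 Comparison with Previous Approaches

The closest earlier work is [DJMM11] and its strengthening by Miolane and Montanari [MM21], who control the noisy LASSO uniformly over $\ell_p$ balls. Both concern the LASSO. For arbitrary estimators, minimax rates over $\ell_p$ balls were known up to constants [RWY11].

Sharp minimax constants were known for direct observations [DJ94]. With Gaussian design, they were known for $k$-sparse objects when $k\log(N/k)/n\to0$ [SC16, GGWM24]. In that regime the estimation error is negligible next to the noise. It corresponds to $s\to\infty$ in Section 5, where (1.3) reduces to the formula of [DJ94]. The new constants appear when $s$ stays bounded.

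The Bayes risk for a known iid prior was determined in [RP19, BMDK20, BKMMZ19]. It was also known that other denoisers can improve on soft thresholding [DJM13], and that convex penalties can be suboptimal for a given prior [CM22]. To our knowledge, the minimax values in Theorems 4.1 and 5.1, and their weak analogues, are new.

### 8.2 Sources of the Methods

Penalties of the form $2j\log(N/j)$ are studied for direct observations in [ABDJ06, WZ13]. Model selection with unknown variance is treated in [BGH09]. Verzelen [V12] found exponential dependence on $k\log(N/k)/n$ in sparse regression, up to constants.

The block prior with geometric amplitudes is that of sparse superposition codes [JB14]; we use it just above capacity. The idea of deducing a large Bayes risk from the entropy of additional measurements comes from the work of Reeves, Xu and Zadik on equal amplitudes [RXZ19]. Section 4 combines channel simulation by rejection sampling [HJMR10] with selection by held-out measurements [W09].

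### 8.3 Limitations

Neither of our estimators runs in polynomial time, and we do not know whether an efficient method attains these constants. We do not treat bounded effective sparsity $k$.

As in [DJMM11], the object is chosen before the matrix is drawn, so the results do not evaluate Gel'fand widths. The lower bounds concern the Gaussian ensemble. For arbitrary randomized nonadaptive measurements and $1\le p<2$, [KW26] states even the optimal rate as a conjecture.
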